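\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\bF}{\overline{\mathbb{F}}}
\newcommand{\bX}{\overline{X}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\sr}{\overline{r}}
\newcommand{\cyc}{\overline{\chi}_p}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
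\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lra}{\longrightarrow}

\title[Weight reduction for mod $p$ Siegel modular forms]
{Euler characteristics and the weight reduction of mod $p$ Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how small the weight of a mod $p$ Siegel eigenform can be made by a cyclotomic twist when the level is kept fixed. In degree 2 we show that every eigensystem has a twist which comes from a cusp form in characteristic zero with $k_1\le\lceil 5(p+1)/2\rceil$, and with $k_1\le 2p+1$ when the Galois representation is irreducible. In degree $g$ the corresponding bounds are $(g+1)p+4g-1$ and $gp+1$. For $p>2g$ the bound $gp+1$ is the best possible among cohomological weights.
\end{abstract}

\maketitle
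\tableofcontents

\section{Introduction}
Let $p$ be a prime and $\cyc$ the mod $p$ cyclotomic character of $G_\Q={\rm Gal}(\bQ/\Q)$. If a two-dimensional representation of $G_\Q$ comes from a mod $p$ elliptic eigenform, then its twist by a suitable power of $\cyc$ comes from an eigenform of the same level and of weight at most $p+1$ (\cite{AS}, \cite{Edix}). This bound is optimal, and it is the starting point of Edixhoven's proof of the weight part of Serre's conjecture.

Now let $G$ be a mod $p$ Siegel eigenform of degree 2 and principal level $N\ge 3$, with $p\nmid N$. Let $\br_{G,p}$ be its four-dimensional semisimple Galois representation. For $p\ge5$ and $G$ cuspidal, Yamauchi \cite[Theorem 1.1]{Yam} proved that a twist of $\br_{G,p}$ comes from a mod $p$ cusp form of level $N$ whose weight satisfies
$$k_1-k_2<p-3,\qquad k_2\le p^4+p^2+2p+1,$$
and which is non-zero on the superspecial locus. We are concerned here with the size of the weight, measured by its largest entry $k_1$. Our first result is the following.

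\begin{thm}\label{main1}
Let $p$ be any prime and let $G$ be a mod $p$ Siegel eigenform of degree $2$, level $N$ and any weight, cuspidal or not. There exist an integer $\alpha$ and a cuspidal eigenform $F$ in characteristic zero, of level $N$ and weight $(k_1,k_2)$, such that $\br_{G,p}\simeq\cyc^{\,\alpha}\otimes\br_{F,p}$ and
\begin{enumerate}
\item $1\le k_2\le k_1\le \lceil 5(p+1)/2\rceil$;
\item if $\br_{G,p}$ is irreducible, then $0\le k_1-k_2\le p-1$ and $3\le k_2\le p+2$, so that $k_1\le 2p+1$.
\end{enumerate}
\end{thm}

We do not keep the two side conditions of \cite{Yam}, namely $k_1-k_2<p-3$ and the non-vanishing on the superspecial locus.

In degree $g$ a weight is a sequence $k=(k_1\ge\dots\ge k_g)$ of integers. It is \emph{cohomological} if $k_g\ge g+1$. We call it \emph{$p$-restricted} if
$$0\le k_i-k_{i+1}\le p-1\quad(1\le i<g),\qquad g+1\le k_g\le g+p,$$
which implies $k_1\le gp+1$. We write $\sr_{G,p}$ for the standard Galois representation of an eigenform $G$. It has dimension $2g+1$ and is insensitive to twists.

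\begin{thm}\label{main2}
Let $p$ be any prime and let $G$ be a mod $p$ Siegel eigenform of degree $g\ge2$, level $N$ and any weight, cuspidal or not.
\begin{enumerate}
\item Some cyclotomic twist of the eigensystem of $G$ is the reduction of the eigensystem of a cusp form in characteristic zero of level $N$ whose weight satisfies
$$g+2\le k_g\le k_1\le (g+1)p+4g-1.$$
\item If $\sr_{G,p}$ is irreducible, then $\sr_{G,p}\simeq\sr_{F,p}$ for a cuspidal eigenform $F$ in characteristic zero of level $N$ and $p$-restricted weight.
\end{enumerate}
\end{thm}

The next theorem shows that, among cohomological weights, the bounds $2p+1$ and $gp+1$ are optimal, and that Theorem \ref{main2}-(1) is within $p+4g-2$ of the optimum. It also shows that a reducible representation may need a weight beyond $2p+1$.

\begin{thm}\label{main3}
\begin{enumerate}
\item Let $g\ge 2$ and $p>2g$. There is a cuspidal eigenform $G$ of degree $g$ and level prime to $p$, with $\sr_{G,p}$ irreducible, which has the following property. If $F$ is a cuspidal eigenform in characteristic zero, of cohomological weight $k$ and of any level prime to $p$, and $\sr_{F,p}\simeq\sr_{G,p}$, then $k_1\ge gp+1$. For $g=2$, the representation $\br_{G,p}$ is also irreducible.
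\item Let $g=2$ and $p=7$. There is a cuspidal eigenform $G$ of level one such that no cyclotomic twist of $\br_{G,p}$ comes from a cusp form in characteristic zero of level one with $k_1\le 2p+1$.
\end{enumerate}
\end{thm}

We do not know the exact optimum for reducible representations. In particular we do not claim that the constant $5/2$ is sharp.

Let us explain the method. In \cite{Yam} a superspecial form is lifted through the Ekedahl--Oort strata, and each step costs the weight of a partial Hasse invariant. We consider instead the Euler characteristic of coherent cohomology, localized at all twists of the given eigensystem, as a function $f$ of the weight. A computation in characteristic zero shows that $f$ is the dimension of a space of cusp forms as soon as $k_g\ge g+2$, so that $f\ge 0$ there. A computation in characteristic $p$ shows that $f$ satisfies difference equations which compare steps of length $p$ with steps of length $1$. Together they give a minimum principle: if $f$ vanishes on a box of side about $(g+1)p$, then it vanishes identically. In degree 2 a third difference of $f$ counts algebraic modular forms whose weight is a representation of $SL_2(\F_{p^2})$, and this brings $3p$ down to $5p/2$.

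Several ingredients come from earlier work. That $f\ne0$ is a form of Ghitza's theorems \cite{Gh1}, \cite{Gh2}, which extend an idea of Serre. The difference equations are a Hecke equivariant version of the comparison of the Hodge and conjugate filtrations used for cycle classes by Ekedahl and van der Geer \cite{EvdG}, and the curve in Section \ref{deg2} is the closure of one of their flag strata. The irreducible case combines the idea of Ash and Stevens \cite{AS} with Arthur's multiplicity formula. For eigensystems which are moreover generic at an auxiliary prime, Theorem \ref{main1}-(2) can be deduced from the concentration of mod $p$ \'etale cohomology in the middle degree, as in the work of Ortiz \cite{Or1}, \cite{Or2}. The use of Euler characteristics makes that hypothesis unnecessary. Arthur's classification (\cite{Art}, \cite{GT}) is used for the standard Galois representations, for the second parts of Theorems \ref{main1} and \ref{main2}, and for Theorem \ref{main3}-(1). The first parts of Theorems \ref{main1} and \ref{main2} do not depend on it.

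In Section \ref{forms} we define $f$ and prove the difference equations. Section \ref{anydeg} treats arbitrary degree, Section \ref{deg2} treats degree 2, and Section \ref{irred} treats irreducible representations. Theorem \ref{main3} is proved in Section \ref{opt}, using a lower bound for Hodge--Tate weights which is given in the appendix.

\section{Siegel modular forms and Euler characteristics}\label{forms}
We fix $g\ge 2$, an integer $N\ge3$ prime to $p$, and an isomorphism $\bQ_p\simeq\C$. Intervals $[a,b]$ consist of integers.

\subsection{Geometric Siegel modular forms}
Let $X/\Z_p$ be the Siegel modular variety for $GSp_{2g}$ of principal level $K(N)$, with all its components. Let $\bX$ be a smooth projective toroidal compactification with boundary $D$ (see \cite{FC}). Let $\E$ be the Hodge bundle, $\w=\det\E$, and let $\cH\supset\E$ be the canonical extension of the first de Rham cohomology of the universal abelian scheme. An algebraic representation $W$ of $GL_g$ gives a vector bundle $\cW$, and the standard representation ${\rm St}$ gives $\E$. We write $\w_k$ for the bundle given by the dual Weyl module of highest weight $k$. The mod $p$ forms of weight $k$ are the sections of $\w_k$ over $\bX_{\bF_p}$. In characteristic zero we put
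$$M_k=H^0(\bX_\C,\w_k),\qquad S_k=H^0(\bX_\C,\w_k(-D)).$$
We use two vanishing theorems.
\begin{enumerate}
\item[(V1)] $H^i(\bX_\C,\w_k(-D))=0$ if $i>0$ and $k_g\ge g+2$ (\cite[Section 4]{Lan1}).
\item[(V2)] For every $W$ over $\bF_p$, the higher direct images of $\cW(-D)$ on the minimal compactification vanish (\cite{Lan2}).
\end{enumerate}

Let $\T$ be the spherical Hecke algebra away from $Np$. For a double coset operator $T$, let $\nu(T)\in\Q_{>0}$ be its similitude. The \emph{twists} of an eigensystem $\theta:\T\to\bF_p$ are the eigensystems $T\mapsto\nu(T)^\alpha\theta(T)$, $\alpha\in\Z$. From now on $\M$ denotes the set of all twists of the eigensystem of the given mod $p$ eigenform $G$.

For a finite dimensional $\T$-module $V$ over $\bF_p$, let $\dim_\M V$ be the sum of the dimensions of the generalized eigenspaces for the members of $\M$. For a module over $\bQ_p$ we count in the same way the eigensystems whose reduction lies in $\M$. We say that $\M$ \emph{occurs} in $V$ if $\dim_\M V>0$. The number $\dim_\M V$ is additive in exact sequences. It does not change if the action is multiplied by an integral power of $\nu$, so we ignore such normalizations throughout.

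Twisting an eigensystem of degree 2 by $\nu^\alpha$ twists its four-dimensional Galois representation by $\cyc^{\,\alpha}$. Thus Theorems \ref{main1} and \ref{main2}-(1) ask us to show that $\M$ occurs in $S_k$ for some $k$ in the stated range.

\subsection{The function $f$}
Let $\mathcal V$ be a vector bundle on $\bX_{\bF_p}$ which is built from $\cH$ and its Frobenius twist by tensor operations and by subquotients compatible with prime-to-$p$ isogenies. Then $\T$ acts on the cohomology of $\mathcal V(-D)$ by pull-back and trace, compatibly with long exact sequences (cf.\ \cite{GK}). Put
$$e(\mathcal V)=\sum_i(-1)^i\dim_\M H^i(\bX_{\bF_p},\mathcal V(-D)).$$
By additivity, $e(\cW)$ depends only on the formal character ${\rm ch}\,W$, which is a symmetric element of $R=\Q[x_1^{\pm1},\dots,x_g^{\pm1}]$. Let $f:\Z^g\to\Z$ be the unique function which is alternating under permutations of the coordinates and satisfies
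$$f(k_1-1,k_2-2,\dots,k_g-g)=e(\w_k)\qquad(k_1\ge\dots\ge k_g).$$
We also regard $f$ as a linear form on $R$ by putting $f(x^l)=f(l)$. Weyl's character formula gives
\begin{equation}\label{tensor}
e(\w_k\otimes\cW)=f(x^l\,{\rm ch}\,W),\qquad l_i=k_i-i.
\end{equation}

\begin{prop}\label{pos}
If $l_1>\dots>l_g\ge2$ and $k_i=l_i+i$, then $f(l)=\dim_\M S_k$.
\end{prop}
\begin{proof}
The groups $H^i=H^i(\bX,\w_k(-D))$ are finitely generated over $\Z_p$, and there are exact sequences of $\T$-modules
$$0\lra H^i/p\lra H^i(\bX_{\F_p},\w_k(-D))\lra H^{i+1}[p]\lra0.$$
The modules $H^i_{\rm tors}/p$ and $H^i[p]$ have the same composition factors. Hence the torsion cancels in $e(\w_k)$, which can therefore be computed on $\bX_\C$. Now apply (V1).
\end{proof}

Let $\Sigma\subset X_{\bF_p}$ be the superspecial locus. The bundle $\w^{p^2-1}|_\Sigma$ has a Hecke equivariant trivialization, because superspecial abelian varieties and their isogenies have canonical models over $\F_{p^2}$. The next argument is that of \cite{Gh1}, \cite{Gh2}.

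\begin{prop}\label{nonzero}
There is a representation $W$ such that $\M$ occurs in $H^0(\Sigma,\cW)$. The function $f$ is not identically zero.
\end{prop}
\begin{proof}
Let $k$ be the weight of $G$ and $\mathcal I$ the ideal of $\Sigma$. Every component of $X_{\bF_p}$ meets $\Sigma$, so there is a largest $j$ such that $G$ is a section of $\mathcal I^j\w_k$. By the Kodaira--Spencer isomorphism, $\mathcal I^j\w_k/\mathcal I^{j+1}\w_k$ is of the form $\cW|_\Sigma$. The image of $G$ is a non-zero eigenvector, which proves the first claim.

The bundle $\w$ is ample on the minimal compactification. By (V2), for large $n$ the sheaf $\cW\otimes\w^n(-D)$ has no higher cohomology, and its sections surject onto $H^0(\Sigma,\cW\otimes\w^n)$. Taking $n$ divisible by $p^2-1$ we get $e(\cW\otimes\w^n)>0$. By (\ref{tensor}), $f\neq0$.
\end{proof}

\subsection{The Frobenius relations}
Let $\Lambda_j\in R$ be the character of $\bigwedge^j({\rm St}\oplus{\rm St}^\vee)$. For $u\in R$ put $u^{(p)}=u(x_1^p,\dots,x_g^p)$.

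\begin{prop}\label{frob}
\begin{enumerate}
\item $f(u\Lambda_j)=f(u\Lambda_j^{(p)})$ for all $u\in R$ and all $j$.
\item There is a finite set $\Omega\subset\Z^g$ such that $f$ does not vanish identically on any translate of $\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
On $\bX_{\bF_p}$ we have the Hodge filtration and the conjugate filtration
$$0\to\E\to\cH\to\E^\vee\to0,\qquad
0\to(\E^\vee)^{(p)}\xrightarrow{\ \Fr\ }\cH\xrightarrow{\ \Ver\ }\E^{(p)}\to0.$$
For the extension of the second one to the boundary see \cite{EvdG}, and also \cite{GK}. Both are compatible with prime-to-$p$ isogenies, up to the similitude factor. Computing $e(\w_k\otimes\bigwedge^j\cH)$ from each of them and using (\ref{tensor}), we obtain (1) for $u=x^l$ with $l$ strictly decreasing. Both sides are alternating in $l$, so (1) holds for all $u$.

Thus $f$ kills the ideal $J$ generated by the elements $\Lambda_j^{(p)}-\Lambda_j$. At a zero of $J$, the $p$-th power map permutes the multiset $\{x_1^{\pm1},\dots,x_g^{\pm1}\}$, so the $x_i$ are roots of unity of bounded order. Hence $R/J$ is finite dimensional, and it is spanned by the monomials $x^l$ with $l$ in a finite set $\Omega$. Since monomials are units, every translate of $\Omega$ also gives a spanning set. Now (2) follows from $f\ne0$.
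\end{proof}

\section{Weight reduction in arbitrary degree}\label{anydeg}
Put
$$\Lambda=\sum_j\Lambda_j=\prod_{i=1}^g(1+x_i)(1+x_i^{-1}),\qquad P=\sum_{b\in[0,p-1]^g}x^b.$$
By Proposition \ref{frob},
\begin{equation}\label{rel}
f(u\Lambda)=f(u\Lambda^{(p)})\qquad(u\in R).
\end{equation}
The Laurent polynomials $P\Lambda$ and $P\Lambda^{(p)}$ have non-negative coefficients. Their supports are exactly $[-1,p]^g$ and $[-p,2p-1]^g$.

\begin{lem}\label{schur}
If $j\ge0$ and $l_1\ge\dots\ge l_g\ge j+2$, then $f(x^l\Lambda^j)\ge0$.
\end{lem}
\begin{proof}
If two entries of $l$ agree, the value is zero. Otherwise put $k_i=l_i+i$. In characteristic zero, the tensor product of the representation of highest weight $k$ with $j$ copies of $\bigwedge^\bullet({\rm St}\oplus{\rm St}^\vee)$ is a sum of irreducible representations whose highest weights $k'$ satisfy $k'_g\ge k_g-j\ge g+2$. By (\ref{tensor}), $f(x^l\Lambda^j)$ is the sum of the corresponding numbers $e(\w_{k'})$. These are non-negative by Proposition \ref{pos}.
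\end{proof}

We call $c\in\Z^g$ \emph{deep} if $c_i-c_{i+1}\ge3p$ for $i<g$ and $c_g\ge p+2$. For such $c$ we have $f\ge0$ on $c+[-p,2p-1]^g$.

\begin{lem}\label{deep}
If $c$ is deep, then $f(x^cP\Lambda)>0$.
\end{lem}
\begin{proof}
Suppose that $f(x^cP\Lambda)=0$. By (\ref{rel}) we have $f(x^cP\Lambda^{(p)})=0$, so $f$ vanishes on $c+[-p,2p-1]^g$. Let $c'=c+(1,\dots,1,0,\dots,0)$, with any number of ones. Then $c'$ is deep, and $f(x^{c'}P\Lambda)=0$ because $p+1\le2p-1$. By induction, $f(c+\lambda)=0$ for all $\lambda_1\ge\dots\ge\lambda_g\ge0$. This cone contains a translate of $\Omega$, which contradicts Proposition \ref{frob}-(2).
\end{proof}

It remains to pass from a deep point to a small one. In the following argument the terms which would cross a wall cancel by symmetry.

\begin{proof}[Proof of Theorem \ref{main2}-(1)]
Let $\mathbf 1=(1,\dots,1)$. For $n\in\Z^g$ and $j\ge0$ put
$$\Phi_j(n)=f(x^{pn+2g\mathbf 1}P\Lambda^j).$$
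Since $x^{2g\mathbf 1}P\Lambda^j$ is symmetric, $\Phi_j$ is alternating in $n$. We claim that
\begin{equation}\label{phipos}
\Phi_j(n)\ge0\qquad\text{if } n_1\ge\dots\ge n_g\ge0\text{ and } j\le2g-2.
\end{equation}
If two entries of $n$ agree, then $\Phi_j(n)=0$. Otherwise, for each $b\in[0,p-1]^g$, the sequence $pn+2g\mathbf 1+b$ is decreasing and its last entry is at least $2g\ge j+2$. So (\ref{phipos}) follows from Lemma \ref{schur}.

By (\ref{rel}),
$$\Phi_{j+1}(n)=\sum_{\e\in\{0,1\}^g}\Psi_j(n+\e),\qquad\text{where }\ \Psi_j(n')=\sum_{\e'\in\{0,1\}^g}\Phi_j(n'-\e').$$
Suppose that $n_1>\dots>n_g\ge1$ and $j\le 2g-2$. Each $n+\e$ is weakly decreasing. If it has two equal entries, then $\Psi_j(n+\e)=0$, since $\Psi_j$ is alternating. If it is strictly decreasing, then (\ref{phipos}) applies to every term of $\Psi_j(n+\e)$. Hence
\begin{equation}\label{harnack}
\Phi_{j+1}(n)\ge\Phi_j(n+\e)\qquad\text{whenever $n+\e$ is strictly decreasing.}
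\end{equation}

For $0\le t\le 2g-2$ define $n^{(t)}\in\Z^g$ by
$$n^{(t)}_i=\min\{g-i+1+t,\ 3(g-i)+1\}.$$
These sequences are strictly decreasing and end in $1$, and $n^{(t+1)}-n^{(t)}\in\{0,1\}^g$. The first one is $(g,\dots,2,1)$ and the last one is $(3g-2,\dots,4,1)$. In particular $pn^{(2g-2)}+2g\mathbf 1$ is deep. By (\ref{harnack}) and Lemma \ref{deep},
$$\Phi_{2g-1}(n^{(0)})\ge\Phi_{2g-2}(n^{(1)})\ge\dots\ge\Phi_1(n^{(2g-2)})>0.$$
The left hand side is a linear combination of values $f(l)$ with
$$p+1\le l_i\le gp+2g+(p-1)+(2g-1)=(g+1)p+4g-2$$
for all $i$. One of these values is non-zero, and we may arrange the entries of that $l$ in decreasing order. By Proposition \ref{pos}, $\M$ occurs in $S_k$ with $k_i=l_i+i$.
\end{proof}

\section{The supersingular locus and weight reduction in degree 2}\label{deg2}
In this section $g=2$ and $q=p^2$. We write $\Sym^j$ for the $j$-th symmetric power of the standard representation of $SL_2(\F_q)$ over $\bF_p$. Put
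$$\delta(a,b)=f(a,b+1)+f(a,b-1)-f(a,b+p)-f(a,b-p).$$

\subsection{A third difference of $f$}
\begin{prop}\label{curve}
There is a function $\mu\ge0$ on the finite dimensional $\bF_p$-representations of $SL_2(\F_q)$ with the following properties.
\begin{enumerate}
\item It is additive, invariant under Frobenius twist, and not identically zero.
\item Put $m(r)=\mu(\Sym^{r-1})$ for $r\ge1$. If $p(b+1)-a\ge1$, then
\begin{equation}\label{third}
m\big(p(b+1)-a\big)=\delta(a,b)-\delta(a-p,b+1).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y\to\bX_{\bF_p}$ be the $\mathbb P^1$-bundle of lines $\cL\subset\E$. Put $\cQ=\E/\cL$ and $\cL(k)=\cQ^{k_1}\otimes\cL^{k_2}$. We define $e$ on $Y$ as on $\bX_{\bF_p}$. The cohomology of $\mathbb P^1$ shows that $e(\cL(k))=f(k_1-1,k_2-2)$ for all $k\in\Z^2$.

Let $\cD\subset\cH$ be the image of $(\cL^\perp/\E)^{(p)}\simeq\cQ^{-p}$ under $\Fr$. It is a line subbundle, and $\cD^\perp=\Ver^{-1}(\cL^{(p)})$. The bundle $\cH/\cD$ has a filtration with graded pieces $\cL^{-p},\cL^p,\cQ^p$. Let $C\subset Y$ be the zero scheme of the map $s:\cL\to\cH/\cD$.

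We first show that $C$ is the normalization of the supersingular locus. At a point of $C$ we have $\cL=\cD$, so $\Ver(\cL)=0$ and $\Ver(\E)\subset\cL^{(p)}$. Thus $\Ver$ is nilpotent on $\E$, and the point lies over a supersingular abelian surface. In particular $C$ does not meet the boundary. Conversely, take a supersingular point outside $\Sigma$. The only possible choice of $\cL$ is the line $\E\cap\ker\Ver$. For this choice $\E\subset\cD^\perp$, so $\cD\subset\E\cap\ker\Ver=\cL$. Hence the fiber of $C$ is one point. Over a point of $\Sigma$, the fiber is the set of fixed points of the map $\cL\mapsto\cD$, which has degree $p$ on $\mathbb P^1$. It is therefore finite and non-empty.

The subbundle $\cD$ is stable under the Gauss--Manin connection $\nabla$, since it comes from a Frobenius pull-back. So the derivative of $s$ along $C$ is the map $T_Y\to{\rm Hom}(\cL,\cH/\cL)$ induced by $\nabla$. This map is surjective: the vertical vectors give ${\rm Hom}(\cL,\E/\cL)$, and the Kodaira--Spencer isomorphism gives the quotient ${\rm Hom}(\cL,\E^\vee)$. Hence $C$ is a smooth curve, finite and birational over the supersingular locus, as claimed. Moreover the Koszul complex of $s$ is a Hecke equivariant resolution of $\mathcal O_C$. Its class is
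$$(1-\cL^{1+p})(1-\cL^{1-p})(1-\cL\cQ^{-p})=\cL\,(\cL+\cL^{-1}-\cL^p-\cL^{-p})(1-\cL\cQ^{-p}).$$
Therefore
\begin{equation}\label{koszul}
\sum_i(-1)^i\dim_\M H^i(C,\cL(a+1,b+1))=\delta(a,b)-\delta(a-p,b+1).
\end{equation}

We now recall the description of $C$ by Moret-Bailly families (\cite{MB}, \cite{KO}, \cite{KR}). Let $I$ be the group of unitary similitudes of a definite hermitian plane over the quaternion algebra ramified at $p$ and $\infty$. Let $K_p\subset I(\Q_p)$ be the stabilizer of a lattice in the non-principal genus. It has a normal pro-$p$ subgroup $K_p^1$ with quotient
$$H=\{h\in GL_2(\F_q)\mid\det h\in\F_p^\times\},$$
on which $\det$ is the reduction of the similitude. With $K^p$ the prime-to-$p$ part of $K(N)$, there is a Hecke equivariant isomorphism
$$C\simeq I(\Q)\backslash\big(I(\A_f)\times\mathbb P^1\big)/K_pK^p,$$
where $K_p$ acts on $\mathbb P^1$ through $H$. The bundles $\cL$ and $\cQ$ come from $H$-equivariant bundles on $\mathbb P^1$, and $\w$ has degree $p-1$ there. Since $\cL\simeq\cQ^{-p}$ on $C$, the bundle $\cL(k)$ has degree $pk_2-k_1$.

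Let $\mathcal A$ be the space of $\bF_p$-valued functions on $I(\Q)\backslash I(\A_f)/K_p^1K^p$. It is free over $\bF_p[H]$ because $N\ge3$. Hence
$$\mu(\tau)=\frac1{p-1}\dim_\M(\mathcal A\otimes\tau)^{SL_2(\F_q)}$$
is additive. A uniformizer of the quaternion algebra at $p$ gives an element of $I(\Q_p)$ which normalizes $K_p$ and induces the Frobenius automorphism of $SL_2(\F_q)$. Translation by it commutes with $\T$, so $\mu$ is invariant under Frobenius twist.

If $\tau$ is a representation of $H$, then $(\mathcal A\otimes\tau)^{SL_2(\F_q)}$ is the direct sum of the $p-1$ spaces $(\mathcal A\otimes\tau\otimes\det^i)^H$. Multiplication by the function $h\mapsto|\nu(h)|_{\A_f}\nu(h_p)\bmod p$ permutes these spaces cyclically and twists the action of $\T$. So each of them has $\dim_\M$ equal to $\mu(\tau)$. If $j=pk_2-k_1\ge0$, then $H^1(C,\cL(k))=0$, and $H^0(C,\cL(k))$ is one of these spaces for $\tau=\Sym^j$, since every character of $H$ is a power of $\det$. Together with (\ref{koszul}) this proves (2).

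Finally let $\Sigma'\subset C$ be the set of points above $\Sigma$. The pull-back to $Y$ of the bundle $\cW$ of Proposition \ref{nonzero} is filtered by line bundles $\cL(k)$. So $\M$ occurs in $H^0(\Sigma',\cL(k))$ for some $k$. Since $\w$ is ample on $C$, it occurs in $H^0(C,\cL(k)\otimes\w^{n(p^2-1)})$ for large $n$. Hence $\mu\ne0$.
\end{proof}

Put $m(0)=0$. The Brauer character of $\Sym^{r-1}$ at an element with eigenvalues $z^{\pm1}$ is $(z^r-z^{-r})/(z-z^{-1})$. On $SL_2(\F_q)$ we have $z^q+z^{-q}=z+z^{-1}$. This gives the well-known relation
\begin{equation}\label{sl2}
m(q+t)=m(q-t)+m(t+1)+m(t-1)\qquad(1\le t\le q).
\end{equation}

\subsection{Forms of weight $(k,1)$}
The values $f(a,1)$ lie just outside the range of Proposition \ref{pos}, and they can be negative. We need the following control over them.

\begin{lem}\label{wt1}
Let $p\ge5$. Suppose that $\M$ occurs neither in $S_{(2p+1,1)}$ nor in $S_{(3,3)}$. If $f(2p,1)<0$, then $f(2,1)<0$.
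\end{lem}
\begin{proof}
We first describe $M_{(k,1)}$ for $k\ge3$. Since the weight is not scalar, the constant terms along the Siegel parabolic vanish. The constant terms along the Klingen parabolic are elliptic cusp forms of weight $k$, with normalized exponent $k_2-2=-1$. By Langlands' criterion every form in $M_{(k,1)}$ is square integrable, and the orthogonal complement of $S_{(k,1)}$ lies in the residual spectrum attached to the Klingen parabolic. This spectrum consists of the Langlands quotients $J(\eta,\sigma)$ of the representations induced from $\eta|\cdot|\otimes\sigma$, where $\sigma$ is cuspidal on $GL_2$ and $\eta\ne1$ is a quadratic character with $\sigma\simeq\sigma\otimes\eta$ (see \cite{Kim}, \cite{Sch}). If $\sigma$ is holomorphic of weight $k$, then $J(\eta,\sigma)_\infty$ is the lowest weight module of weight $(k,1)$. Up to a shift, the spinor $L$-function of $J(\eta,\sigma)$ is $L(s,\sigma)L(s+1,\sigma)$.

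Next let $a\ge2$, and let $V$ be the $(a-2)$-th symmetric power of the standard local system on $X(\C)$. As in Proposition \ref{pos},
$$f(a,1)=h_0-h_1+h_2-h_3,\qquad h_i=\dim_\M H^i(\bX_\C,\w_{(a+1,3)}(-D)).$$
By the dual BGG description of the Hodge filtration (\cite[Chapter VI, Section 5]{FC}), the group $H^i(\bX_\C,\w_{(a+1,3)}(-D))$ is dual to $\gr^0H^{3-i}(X(\C),V)$, and $\gr^aH^2(X(\C),V)=M_{(a+1,1)}$. We have $H^1(X(\C),V)=0$, as $Sp_4$ has rank two. Hence $h_2=0$. Clearly $h_3=0$ if $a>2$.

The group $H^2(X(\C),V)$ is a direct summand of $H^a$ of a fiber power of the universal abelian surface, which is a smooth variety. So its Hodge types $(u,v)$ satisfy $u,v\le a\le u+v$. Therefore $\gr^0H^2$ is of type $(0,a)$, and complex conjugation identifies it with a subspace of $M_{(a+1,1)}$. For $a=2$ this subspace is all of $M_{(3,1)}$, since holomorphic $2$-forms on $X_\C$ extend to $\bX_\C$ (\cite{FP}). By square integrability, taking the dual of the complex conjugate changes an eigensystem of $M_{(a+1,1)}$ only by an integral power of $\nu$. Thus $h_1\le\dim_\M M_{(a+1,1)}$, with equality for $a=2$.

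Now suppose $f(2p,1)<0$. Then $\M$ occurs in $M_{(2p+1,1)}$. By assumption it comes from some $J(\eta,\sigma)$ with a $K(N)$-fixed vector, where $\sigma$ has weight $2p+1$. The character $\eta$ belongs to an imaginary quadratic field $L$ which is unramified at $p$, and $\sigma$ is induced from a Hecke character $\xi$ of $L$ of infinity type $z\mapsto z^{2p}$. Let $z\mapsto z^*$ be the Frobenius element at $p$ in ${\rm Gal}(L/\Q)$. The character $z\mapsto(z^*/z^p)^2$ is trivial on the units of $L$, and it is congruent to $1$ on elements prime to $p$. So it is the infinity type of a Hecke character $\psi$ of conductor one. After multiplying by a character of the class group, we may assume that the reduction of $\psi$ is trivial.

Let $\sigma'$ be induced from $\xi\psi$. It has weight $3$ and is congruent to $\sigma$. Since $\psi$ is unramified, $\sigma'_v$ and $\sigma_v$ have the same restriction to $GL_2(\Z_v)$ for every prime $v$. Hence $\eta\otimes\sigma'$, like $\eta\otimes\sigma$, has a vector fixed by the principal congruence subgroup of level $N$ of the Levi subgroup. By Jacquet's lemma, $J(\eta,\sigma')$ has a $K(N)$-fixed vector. Its eigensystem reduces into $\M$, so $\M$ occurs in $M_{(3,1)}$. For $a=2$ we now have $h_0=h_2=0$ and $h_1>0$, whence $f(2,1)<0$.
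\end{proof}

\subsection{Proof of Theorem \ref{main1}-(1)}
Put $M=\lceil(5p+3)/2\rceil$, so that $M\ge2p+3$. Suppose that $\M$ occurs in no $S_k$ with $1\le k_2\le k_1\le M+1$. By Proposition \ref{pos}, $f$ vanishes on $[2,M]^2$. Hence $\delta$ vanishes on $[2,M]\times[p+2,M-p]$. Applying (\ref{third}) to all $a\in[p+2,M]$ and $b\in[p+2,M-p-1]$, we get
\begin{equation}\label{van1}
m(q+t)=0\quad\text{for } A\le t\le B,\qquad A=3p-M,\quad B=p(M-2p-1)-2.
\end{equation}
Here $(A,B)=(-1,2)$ for $p=2$, and $(A,B)=(\frac{p-3}2,\frac{p(p+1)}2-2)$ for odd $p$. Put $A'=\max\{A,1\}$. All terms in (\ref{sl2}) are non-negative, so $m$ vanishes on $[A'-1,B+1]$ and on $[q-B,q-A']$. Since $2B+2\ge q$,
\begin{equation}\label{van2}
m(r)=0\qquad\text{for } A'-1\le r\le q-A'.
\end{equation}

The irreducible representations of $SL_2(\F_q)$ are
$$\tau_{i,j}=\Sym^{i}\otimes(\Sym^{j})^{(p)}\subset\Sym^{i+pj},\qquad 0\le i,j\le p-1.$$
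If $p\le3$, then (\ref{van1}) and (\ref{van2}) show that $m$ vanishes on $[1,q]$. This gives $\mu=0$, a contradiction.

Let $p\ge5$. By (\ref{van2}), $\mu(\Sym^n)=0$ for $p-1\le n\le q-p$. So $\mu(\tau_{i,j})=0$ if $1\le j\le p-2$, and also if $(i,j)=(p-1,0)$. The Frobenius twist exchanges $i$ and $j$. The trivial representation is the quotient of $\Sym^{2p-2}$ by $\tau_{p-2,1}$. Hence $\mu$ vanishes on every irreducible representation except $\tau_{p-1,p-1}=\Sym^{q-1}$. It follows that
$$m(q)>0,\qquad m(r)=0\quad(r<q).$$
For $a\in[p+2,M]$ and $b=p+1$, formula (\ref{third}) reads $f(a,1)=-m(q+2p-a)$. Since $A\le p-3<p-1\le B$, we obtain
$$f(2p,1)<0,\qquad f(2p+2,1)=f(p+3,1)=0.$$
Finally (\ref{van1}) and (\ref{third}) with $a=b=p+1$ give
\begin{align*}
0=m(q+p-1)&=-f(p+1,1)-\delta(1,p+2)\\
&=f(p+3,1)-f(2p+2,1)-f(2,1).
\end{align*}
So $f(2,1)=0$, which contradicts Lemma \ref{wt1}. \qed

\section{The irreducible case}\label{irred}
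We recall the standard Galois representations. By \cite[Theorem 1.5.2]{Art} and \cite[Theorem 2.1.1]{BLGGT}, a cuspidal eigenform $F$ of degree $g$ and cohomological weight $k$ has a semisimple representation $r_{F,p}:G_\Q\to GL_{2g+1}(\bQ_p)$ which matches its standard $L$-function. If the level is prime to $p$, then $r_{F,p}$ is crystalline at $p$ with Hodge--Tate weights $0$ and $\pm(k_i-i)$. Propositions \ref{pos} and \ref{frob}-(2) show that $\M$ occurs in some cohomological weight, and this defines $\sr_{G,p}$.

We prove the second parts of Theorems \ref{main1} and \ref{main2} together, in the following two settings.
\begin{enumerate}
\item[(a)] $g=2$ and $\br_{G,p}$ is irreducible. We put $\mathbf G=GSp_4$.
\item[(b)] $\sr_{G,p}$ is irreducible. We put $\mathbf G=Sp_{2g}$. We replace $\T$ by the Hecke algebra of $\mathbf G$, $\M$ by its restriction, and $X(\C)$ by a connected component.
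\end{enumerate}
For a dominant weight $\lambda$ of $Sp_{2g}$, let $V_\lambda$ be the dual Weyl module over $\Z_p$, extended to $\mathbf G$ in case (a). For an $\F_p$-representation $V$ of $\mathbf G(\F_p)$, viewed as a local system on $X(\C)$, put
$$e_B(V)=\sum_i(-1)^i\dim_\M H^i(X(\C),V\otimes\bF_p).$$
This is additive in $V$. In case (a) it is unchanged when $V$ is twisted by the similitude character. So in both cases it depends only on the restriction of $V$ to $Sp_{2g}(\F_p)$.

\begin{lem}\label{betti}
With $d=g(g+1)/2$, we have
$$e_B(V_\lambda/p)=(-1)^d\,2^g\dim_\M S_{\lambda+(g+1)\mathbf 1}.$$
\end{lem}
\begin{proof}
As in Proposition \ref{pos}, the torsion cancels, and we may compute with $V_\lambda\otimes\C$. By Franke's theorem \cite{Fra} this cohomology is computed by automorphic forms, and it decomposes according to their cuspidal supports. The cuspidal data which occur have regular integral infinitesimal character. They therefore have Galois representations, by \cite{HLTT} for the general linear factors, and by \cite{Art} together with \cite{HLTT} for the symplectic factor. For a proper Levi subgroup, the resulting representation of dimension $4$ in case (a), or $2g+1$ in case (b), is reducible. So only cuspidal representations contribute to $\dim_\M$.

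For the same reason, the Arthur parameter of a contributing representation is a single cuspidal representation of $GL_4$, respectively $GL_{2g+1}$. For such a parameter the multiplicity formula says that every member of the global packet occurs exactly once (\cite[Theorem 7.4.1]{GT}, \cite[Theorem 1.5.2]{Art}). The packet at infinity is the discrete series packet attached to $V_\lambda$. Its relative Lie algebra cohomology lies in degree $d$ and has total dimension $2^g$, and exactly one of its members gives holomorphic forms of weight $\lambda+(g+1)\mathbf 1$. Summing over the finite parts gives the formula.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}-(2) and \ref{main2}-(2)]
Define the height of a weight to be its pairing with the sum of the positive coroots. Choose a dominant $\lambda$ of least height such that $\M$ occurs in $S_{\lambda+(g+1)\mathbf 1}$. We claim that $\lambda+(g+1)\mathbf 1$ is $p$-restricted.

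If not, then $\lambda=\lambda'+p\varpi$ with $\lambda'$ dominant and $\varpi$ a fundamental weight. Over $\F_p$, the modules $V_{\lambda'}\otimes V_\varpi^{(p)}$ and $V_{\lambda'}\otimes V_\varpi$ have isomorphic restrictions to $Sp_{2g}(\F_p)$. The difference of their formal characters is ${\rm ch}\,V_\lambda$ plus an integral combination of characters ${\rm ch}\,V_\kappa$ with $\kappa$ of smaller height. By Lemma \ref{betti} and the choice of $\lambda$, we have $e_B(V_\kappa/p)=0$ for all these $\kappa$. Hence $e_B(V_\lambda/p)=0$, which contradicts Lemma \ref{betti}.
\end{proof}

\begin{rmk}
For $p\ge7$, Theorem \ref{main1}-$(2)$ also holds in level one. Indeed the order of $GSp_4(\Z/3\Z)$ is then prime to $p$, so we may work in level $3$ and take invariants throughout. Theorem \ref{main3}-$(2)$ shows that irreducibility cannot be dropped from this statement.
\end{rmk}

\section{Optimality}\label{opt}
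\begin{proof}[Proof of Theorem \ref{main3}-(1)]
Choose a prime $v\ge5$ such that $-v$ is not a square modulo $p$. By weak approximation there is an elliptic curve $E/\Q$ which is supersingular at $v$ and which is a Tate curve over $\Q_p$ with parameter of valuation one. Then $E[p]$ is irreducible, because Frobenius at $v$ has characteristic polynomial $T^2+v$. Its restriction to $G_{\Q_p}$ is a tr\`es ramifi\'ee extension of $1$ by $\cyc$, say with class $c$. In particular its image has order divisible by $p$, and so contains $SL_2(\F_p)$.

By Serre's conjecture \cite{KW}, $E[p]$ comes from a cuspidal representation $\sigma$ of weight $p+1$ and level prime to $p$, which cannot have complex multiplication. Let $\w_\sigma$ be its central character. By Newton and Thorne \cite{NT}, $\Sym^{2g}\sigma\otimes\w_\sigma^{-g}$ is cuspidal automorphic on $GL_{2g+1}$. It is self-dual with trivial central character. By \cite[Theorem 1.5.2]{Art} it is the standard lift of a holomorphic cuspidal eigenform $G$ of degree $g$ and level prime to $p$. We have
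$$\sr_{G,p}\simeq\Sym^{2g}E[p]\otimes\cyc^{\,-g},$$
which is absolutely irreducible since $2g<p$. For $g=2$, the semisimplification of $\bigwedge^2\br_{G,p}$ is a twist of $1\oplus\sr_{G,p}$. If $\br_{G,p}$ were reducible, all constituents of $\bigwedge^2\br_{G,p}$ would have dimension at most $4$. So $\br_{G,p}$ is irreducible.

Let $F$ be as in the statement. By irreducibility, any stable lattice in $r_{F,p}$ reduces to $\sr_{G,p}$. The restriction of $\sr_{G,p}$ to $G_{\Q_p}$ has a stable flag with graded pieces $\cyc^{\,g},\cyc^{\,g-1},\dots,\cyc^{\,-g}$. The classes of the consecutive extensions are $c,2c,\dots,2gc$, and all of them are tr\`es ramifi\'ees. The Hodge--Tate weights of $r_{F,p}$ lie in an interval of length $2(k_1-1)$. Proposition \ref{wach} gives $2(k_1-1)\ge2gp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}-(2)]
Write $\chi=\overline\chi_7$. Let $E_6,E_8$ be the elliptic Eisenstein series and $\theta$ the Ramanujan operator. Then $E_6\,\theta^2E_8$ is a non-zero cuspidal eigenform modulo $7$ of weight $30$, with Galois representation $\chi^2\oplus\chi^3$. Lift its eigensystem to characteristic zero, and let $G$ be the Saito--Kurokawa lift, of weight $16$. Then
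$$\br_{G,7}\simeq\chi^2\oplus\chi^3\oplus\chi^{14}\oplus\chi^{15}\simeq\chi^2\otimes(1\oplus\chi)^{\oplus2}.$$

In level one the non-zero spaces $S_k$ with $k_1\le15$ are those with
$$k=(10,10),\ (12,12),\ (14,14),\ (14,8),\ (14,10),$$
and each has dimension one. See the tables in \cite{vdG}, completed by \cite{Pet} for $k_2=3,4$ and by \cite{CvdG} for $k_2\le2$.

In the last two weights the eigenvalues of $T(2)$ are $0$ and $-1680$ (see \cite{vdG}), and both are divisible by $7$. On the other hand, the trace of Frobenius at $2$ on $\chi^\alpha\otimes(1\oplus\chi)^{\oplus 2}$ is $6\cdot2^\alpha\ne0$.

In scalar weight $k=10,12,14$ the eigenform is the Saito--Kurokawa lift of the elliptic eigenform $\varphi$ of weight $2k-2$. Its representation is $\br_{\varphi,7}\oplus\chi^{k-2}\oplus\chi^{k-1}$. If this were a twist of $\br_{G,7}$, then $\br_{\varphi,7}\simeq\chi^{k-2}\oplus\chi^{k-1}$, and $a_3(\varphi)$ would be congruent to $1,2,4$ respectively. The actual values are $-4284$, $-128844$, $-195804$, which are congruent to $0,5,0$.
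\end{proof}

\appendix
\section{A lower bound for Hodge--Tate weights}
Let $p$ be odd, and let $\mathcal O$ be the ring of integers of a finite extension of $\Q_p$, with residue field $\F$. A class in $H^1(G_{\Q_p},\cyc)=\Q_p^\times\otimes\F$ is \emph{tr\`es ramifi\'ee} if its valuation is non-zero. Equivalently, its cup product with a non-zero unramified class in $H^1(G_{\Q_p},\F)$ is non-zero. The following statement is well known for $n=2$. For the study of extensions by Wach modules see \cite{CD}.

\begin{prop}\label{wach}
Let $T$ be a stable $\mathcal O$-lattice of rank $n$ in a crystalline representation of $G_{\Q_p}$ whose Hodge--Tate weights lie in an interval of length $h$. Suppose that $T\otimes\F$ has a stable flag $(T_i)_{0\le i\le n}$ with $T_i/T_{i-1}\simeq\cyc^{\,s-i}$ for some $s$, and that every extension $T_{i+1}/T_{i-1}$ is tr\`es ramifi\'ee. Then $h\ge(n-1)p$.
\end{prop}
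\begin{proof}
After a twist we may assume that the weights lie in $[-h,0]$, where the cyclotomic character has weight $1$. Let $\gamma$ be a topological generator of $\Gamma={\rm Gal}(\Q_p(\mu_{p^\infty})/\Q_p)$. Reducing the Wach module of $T$ (\cite{Ber}), we obtain an $\F[[\pi]]$-lattice $\mathcal N$ in the $(\varphi,\Gamma)$-module of $T\otimes\F$ with the following properties. It is stable under $\varphi$ and $\Gamma$, the group $\Gamma$ acts trivially on $\mathcal N/\pi\mathcal N$, and $\pi^{(p-1)h}$ kills $\mathcal N/\varphi^*\mathcal N$.

The $(\varphi,\Gamma)$-module of $T_i/T_{i-1}$ has a basis $e_i$ with $\varphi e_i=e_i$ and $\gamma e_i=\cyc(\gamma)^{s-i}e_i$. The flag induces a filtration of $\mathcal N$ with graded pieces $\pi^{a_i}\F[[\pi]]e_i$. Since $\varphi(\pi)=\pi^p$, the conditions on $\varphi$ give $0\le a_i\le h$. The condition on $\Gamma$ gives $a_i\equiv i-s$ modulo $p-1$. So $a_{i+1}-a_i\equiv1$ modulo $p-1$, and it suffices to exclude $a_{i+1}-a_i\le1$.

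Assume this inequality. Let $v$ be a lift of $\pi^{a_{i+1}}e_{i+1}$ to the subquotient of $\mathcal N$ which belongs to $T_{i+1}/T_{i-1}$. Then $\gamma v=uv+z$ with $u\in1+\pi\F[[\pi]]$ and $z\in\pi^{a_i+1}\F[[\pi]]e_i$. Put $w=v\otimes(\pi^{a_{i+1}}e_{i+1})^{-1}$ and $e=e_i\otimes e_{i+1}^{-1}$, so that $\mathbf D=\F((\pi))e$ is the $(\varphi,\Gamma)$-module of $\cyc$. In Herr's complex \cite{Herr} the extension is represented by $((\varphi-1)w,y)$, where
$$y=(\gamma-1)w\in\pi^{a_i-a_{i+1}+1}\F[[\pi]]e\subset\F[[\pi]]e.$$
Its cup product with the unramified class $(1,0)$ is, up to sign, the image of $y$ in
$$H^2=\mathbf D/\big((\varphi-1)\mathbf D+(\gamma-1)\mathbf D\big).$$
But $\varphi-1$ is bijective on $\pi\F[[\pi]]e$, and $\gamma-1$ is bijective on $\F e$. So the cup product vanishes, contrary to the hypothesis. Hence $a_{i+1}-a_i\ge p$ for all $i$, and $h\ge a_n-a_1\ge(n-1)p$.
\end{proof}

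\end{document}
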